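\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[KGS on $\R^+$ below $L^2$]{Global well-posedness down to $H^{-1/4}$ for the Klein-Gordon-Schr\"odinger system on $\R^+$ with general boundary data}
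\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Klein-Gordon-Schr\"odinger system on the half line is globally well-posed for Schr\"odinger data in $H^{s_0}$, $-\frac14\le s_0<\frac12$, and wave data in $H^{s_1}\times H^{s_1-1}$, $|s_1|<\frac12$, with arbitrary Dirichlet data in the natural trace spaces. The earlier global result required $s_0=0$ and zero Schr\"odinger boundary data. The endpoint $s_0=-\frac14$ is new even locally in time, and below it the solution map is discontinuous. The proof combines a high--low decomposition with an estimate for the mass that can enter through the boundary in the presence of a large potential.
\end{abstract}

\maketitle

\section{Introduction}

We study the Klein-Gordon-Schr\"odinger (KGS) system, which couples a complex nucleon field $u$ to a real meson field $n$, on the half line:
\begin{equation}\label{KGS}
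\begin{cases}
iu_t+u_{xx}=-nu,\qquad (x,t)\in\R^+\times\R^+,\\
n_{tt}-n_{xx}+n=|u|^2,\\
u(\cdot,0)=u_0\in H^{s_0}(\R^+),\\
n(\cdot,0)=n_0\in H^{s_1}(\R^+),\quad n_t(\cdot,0)=n_1\in H^{s_1-1}(\R^+),\\
u(0,\cdot)=g\in H^{\frac{2s_0+1}4}(\R^+),\quad n(0,\cdot)=h\in H^{s_1}(\R^+).
\end{cases}
\end{equation}
The data $n_0,n_1,h$ are real. We take $s_0,s_1<\frac12$, so no compatibility conditions arise. The question is whether rough solutions exist for all time when mass conservation is unavailable, either because $g\neq0$ or because the mass is infinite.

On the whole space, Colliander, Holmer and Tzirakis \cite{CHT} used mass conservation to obtain global solutions for $u_0\in L^2$. Pecher \cite{P1,P2} proved local well-posedness for $s_0>-\frac14$ in two and three dimensions, together with further global results for $s_0\ge0$. The closest work to ours is that of Compaan and Tzirakis \cite{CT}. Building on the half-line theory of \cite{CK,H,ET,ET1}, they showed that \eqref{KGS} is locally well-posed for $-\frac14<s_0<\frac12$ and $|s_1|<\frac12$. They also showed that it is globally well-posed, with an exponential bound on $n$, when $s_0=0$ and $g=0$.\footnote{Theorem 1.5 in the arXiv version of \cite{CT} is stated with $h=0$. The condition used in its proof, and needed for the mass conservation it asserts, is $g=0$.} We know of no later improvement of these results. For the nonlinear Schr\"odinger equation on $\R^+$ with nonzero boundary data, global solutions at regularity $H^1$ and above were constructed in \cite{BSZ}. Fan, Li and Liu \cite{FLL} recently reached $L^2$ for the nonlinearities $|u|^pu$ with $p\le1$.

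We use essentially the solution class of \cite{CT}, but without a Fourier restriction norm on $n$. Put $Q_T=\R^+\times(0,T)$ and define the following spaces of distributions on $Q_T$:
\[
\cX^s_T=X^{s,b}_T\cap C^0_tH^s_x\cap C^0_xH_t^{\frac{2s+1}4},\qquad
\cY^s_T=C^0_tH^s_x\cap C^1_tH^{s-1}_x\cap C^0_xH^s_t.
\]
Here $b<\frac12$ is close to $\frac12$, as specified in Section \ref{notation}. The product $nu$ is defined in Section \ref{potentials}.

\begin{definition}
A solution of \eqref{KGS} on $[0,T]$ is a pair $(u,n)\in\cX^{s_0}_T\times\cY^{s_1}_T$ which attains the data and satisfies both equations in the sense of distributions on $Q_T$. The problem is globally well-posed if, for every $T>0$, all data have exactly one solution on $[0,T]$ and the map from the data to $\cX^{s_0}_T\times\cY^{s_1}_T$ is locally Lipschitz.
\end{definition}

Throughout, $m$ is the solution of the linear Klein-Gordon equation on $\R^+$ with data $(n_0,n_1,h)$.

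\begin{theorem}\label{main}
For $s_0\in[-\frac14,\frac12)$ and $s_1\in(-\frac12,\frac12)$, the system \eqref{KGS} is globally well-posed. The nonlinear part of the wave has finite energy:
\[
n-m\in C^0([0,\infty);H^1_0(\R^+))\cap C^1([0,\infty);L^2(\R^+)).
\]
If $s_0\ge0$ and $g=0$, then $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ and
\begin{equation}\label{growth}
\|(n-m)(t)\|_{H^{s_1}(\R^+)}+\|\partial_t(n-m)(t)\|_{H^{s_1-1}(\R^+)}\le C(s_1)\,t\,\|u_0\|_{L^2}^2 .
\end{equation}
\end{theorem}

Thus the solutions are global in the whole range of the local theory of \cite{CT}, and also at the endpoint $s_0=-\frac14$. The bound \eqref{growth} replaces exponential growth by linear growth. The smoothing in \cite{CT} places $n-m$ in $H^a$ for $a<2s_0+\frac12$, so ours is stronger when $s_0\le\frac14$. The lower limit on $s_0$ cannot be improved, even if one asks only for continuity.

\begin{theorem}\label{sharp}
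Let $0<t\le1$ and $n_0=n_1=g=h=0$. There is a sequence $u_0^K\in C_c^\infty(\R^+)$ which tends to $0$ in $H^{s}$ for every $s<-\frac14$, and whose solutions satisfy $\liminf_{K\to\infty}\|n^K(t)\|_{H^a(\R^+)}>0$ for every $a\in\R$.
\end{theorem}

\begin{remark}
The signs of the two couplings play no role in the proof of Theorem \ref{main}. If the boundary operator and the reflections are deleted, the same proof gives global well-posedness on $\R$ for the same $(s_0,s_1)$; Proposition \ref{flux} is then not needed. For $s_0<0$ this also appears to be new. We do not treat $s_1=-\frac12$, and we obtain no growth rate when $g\ne0$ or $s_0<0$.
\end{remark}

The global argument is a version of Bourgain's high--low method \cite{B2}; see \cite{S} for a result below the conserved charge for the Dirac-Klein-Gordon system. Suppose that the nonlinear part of $n$ has reached a large size $R$. We split the Schr\"odinger data at frequency $N\approx R^2$, and let $W$ solve the linear equation with potential $m$ and the high-frequency data. We then estimate $v=u-W$ in $L^2$. (An $L^2$ estimate for the difference from a linear solution is also the basis of \cite{FLL}.) The initial data of $v$ have size $o(N^{1/4})$. By Kato smoothing \cite{KPV}, its forcing term has size $R\cdot o(N^{-1/4})$. Both are $o(R^{1/2})$, whereas $R$ is at most a multiple of $\|v\|_{L^2}^2$. If $g=0$, this bounds $R$.

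The main difficulty is the low-frequency part of $g$. We show that its contribution to $\|v\|_{L^2}$ is at most $C_1R^{1/2}\|g\|_{H^{1/8}}+o(R^{1/2})$, with an absolute constant $C_1$. This is just enough, because $g$ is small on short time intervals. For time frequencies up to about $R$, we cut off a free solution at a distance from the boundary that is adapted to the potential. For higher frequencies we treat $x$ as the evolution variable. Energy estimates in $x$ were used by Burq and Planchon \cite{BP} for time-independent coefficients of bounded variation. Here the variation travels along light rays, so we need moving weights.

The paper is organized as follows. The rest of this section fixes notation and sets up the integral equation. Section \ref{estimates} contains the linear and nonlinear estimates. Local existence and smoothing are proved in Section \ref{lwp}, uniqueness in Section \ref{uni}, and global existence in Section \ref{globalsec}. Theorem \ref{sharp} is proved in Section \ref{sharpsec}. The proofs of the linear estimates are in Section \ref{proofs}, and Appendix \ref{app} treats the linear Klein-Gordon problem.

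\subsection{Notation \& Function Spaces}\label{notation}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\lb\xi\rb=(1+\xi^2)^{1/2}$, $D_t=-i\partial_t$ and $\sigma(s)=\frac{2s+1}4$. The Bourgain norm \cite{B1} is
\[
\|U\|_{X^{s,b}}=\|\lb\xi\rb^s\lb\tau+\xi^2\rb^b\widehat U(\xi,\tau)\|_{L^2(\R^2)}.
\]
Sobolev spaces on intervals, and the space $X^{s,b}_T$ on $Q_T$, consist of restrictions and carry the quotient norm. The symbol $C^0$ means bounded and continuous. We fix
\[
r=\min\{s_1,-\tfrac14\},\qquad b_0=\tfrac14-\tfrac r2\in[\tfrac38,\tfrac12),\qquad b\in(b_0,\tfrac12).
\]
Implicit constants may depend on the regularity exponents.

The odd extension in $x$ of $F$ is $F^\odd$. We fix a real $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$. The letters $K,N$ denote numbers in $\{1,2,4,\dots\}$. A function of time is decomposed as $g=\sum_Kg_K$, where
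\[
\widehat{g_1}=1_{|\tau|\le1}\,\widehat g,\qquad \widehat{g_K}=1_{K^2/4<|\tau|\le K^2}\,\widehat g\quad(K\ge2).
\]
Thus $\|g_K\|_{L^2}\approx K^{-1/4}\|g_K\|_{H^{1/8}}$. We put $g_{\le N}=\sum_{K\le N}g_K$ and $g_{>N}=g-g_{\le N}$. The spatial projections to $|\xi|\le N$ and $|\xi|>N$ are $P_{\le N}$ and $P_{>N}$.

\subsection{Fixed-Point Equation Formulation}

For $g\in L^2(\R)$ supported in $[0,1]$, let $G=e^{-t}g$ and define
\begin{equation}\label{Bdef}
\cB g(x,t)=\frac{e^t}{2\pi}\int e^{i\tau t-k(\tau)|x|}\,\widehat G(\tau)\,d\tau,\qquad k(\tau)=\sqrt{\tau-i},\quad\Re k>0.
\end{equation}
This is a form of the boundary forcing operator of \cite{CK,H}. The function $\cB g$ solves the free Schr\"odinger equation for $x\neq0$ and equals $g$ at $x=0$. It vanishes for $t<0$ by the Paley--Wiener theorem. For $T\le1$ put
\begin{equation}\label{Sdef}
\begin{split}
U&=\eta(t)\Bigl(e^{it\Delta}\varphi-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'\Bigr),\\
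\cS(\varphi,g,F)&=U+\eta(t)\,\cB\bigl(1_{[0,T]}(g-U|_{x=0})\bigr).
\end{split}
\end{equation}

The Klein-Gordon equation on $\R^+$ with source $F$ and zero data is solved by
\begin{equation}\label{Ddef}
\cD F(x,t)=\frac12\int_0^t\int_{|x-y|\le t-t'}J_0\bigl(\sqrt{(t-t')^2-(x-y)^2}\bigr)F^\odd(y,t')\,dy\,dt',
\end{equation}
where $J_0$ is the Bessel function. A source given on $Q_T$ is extended by zero to later times, and $\cD F=0$ for $t<0$. The function $\cD F$ is odd in $x$. For the homogeneous problem we split off two traveling waves, much as in \cite{GTV,CHT}.

\begin{lemma}\label{KG}
Let $|s_1|<\frac12$ and $T>0$. The equation $m_{tt}-m_{xx}+m=0$ with data $(n_0,n_1,h)$ has a unique solution in $\cY^{s_1}_T$. It has the form
\[
m=f_+(x-t)+f_-(x+t)+V_0,\qquad f_\pm\in H^{s_1}(\R),\quad V_0\in C^0([0,T];H^{1+s_1}(\R)),
\]
where $m$, $f_\pm$ and $V_0$ are real and depend linearly and boundedly on the data.
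\end{lemma}

Let $\cV_T$ be the space of real functions in $C^0([0,T];H_0^1(\R^+))$, identified with their odd extensions. For $\nu\in\cV_T$, let $u[\nu]$ solve $iu_t+u_{xx}+(m+\nu)u=0$ with data $(u_0,g)$. We shall see that \eqref{KGS} is equivalent to
\begin{equation}\label{fixed}
n=m+\nu,\qquad u=u[\nu],\qquad \nu=\Gamma\nu:=\cD|u[\nu]|^2 .
\end{equation}

\subsection{Fundamental Estimates}

We use the following standard facts; see \cite{GTV,T}. The function $U$ in \eqref{Sdef} satisfies
\begin{equation}\label{xsb}
\|U\|_{C^0_tH^s_x}\lesssim\|U\|_{X^{s,1-b}}\lesssim\|\varphi\|_{H^s}+\|F\|_{X^{s,-b}}.
\end{equation}
For $|s|<\frac12$, characteristic functions of intervals and half lines are uniformly bounded multipliers on $H^s(\R)$. Moreover, for bounded intervals $I$ and $-\frac12<b_1\le b_2<\frac12$,
\begin{equation}\label{cut}
\|1_If\|_{H^{b_1}}\lesssim|I|^{b_2-b_1}\|f\|_{H^{b_2}},\qquad
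\|1_I(t)F\|_{X^{s,b_1}}\lesssim|I|^{b_2-b_1}\|F\|_{X^{s,b_2}}.
\end{equation}

For a real function $V$ on $\R\times(0,T)$, let $\|V\|_{M^s}$ be the essential supremum in $t$ of the norm of $V(\cdot,t)$ as a multiplier on $H^s(\R)$. Then $M^0=L^\infty$, and $M^s\subset M^{s'}$ for $|s'|\le|s|$ by duality and interpolation. We have
\begin{equation}\label{mult}
\|V\|_{M^{1/2}}\lesssim\|V\|_{L^\infty_tH^{1+r}_x},\qquad
\|V\|_{M^s}\lesssim\|V\|_{L^\infty}+\|V_x\|_{L^\infty_tL^1_x}\quad(|s|<\tfrac12).
\end{equation}
The first bound is the Sobolev product rule, as $1+r>\frac12$. The second follows by writing $V(\cdot,t)$ as a constant plus a superposition of characteristic functions of half lines.

Finally, using $\xi^2$ as the variable of integration on $|\xi|\ge1$ gives
\begin{equation}\label{calc}
\sup_\tau\int\lb\xi\rb\lb\tau+\xi^2\rb^{-a}\,d\xi<\infty\qquad(a>1).
\end{equation}

\section{A Priori Estimates}\label{estimates}

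\subsection{Linear Estimates}

The three lemmas below are proved in Section \ref{proofs}. Estimates like the first one are in \cite{H,ET,CT}. We give a proof because we need the endpoint $s=-\frac12$.

\begin{lemma}\label{Slem}
Let $-\frac12\le s<\frac12$ and $T\le1$. Then
\[
\|\cS(\varphi,g,F)\|_{X^{s,b}\cap C^0_xH_t^{\sigma(s)}}\lesssim\|\varphi\|_{H^s(\R)}+\|g\|_{H^{\sigma(s)}(0,T)}+\|F\|_{X^{s,-b}}.
\]
If $s>-\frac12$, the $C^0_tH^s_x$ norm obeys the same bound, and $\cS(\varphi,g,F)$ solves $iu_t+u_{xx}=F$ on $Q_T$ with initial data $\varphi|_{\R^+}$ and boundary data $g$.
\end{lemma}

\begin{lemma}\label{reflect}
Let $|s|<\frac12$, and let $z\in C^0_tH^s_x\cap C^0_xL^2_t$ on $Q_T$ satisfy $z|_{x=0}=0$.
\begin{enumerate}
\item[(a)] If $iz_t+z_{xx}=0$ on $Q_T$ and $z|_{t=0}=0$, then $z=0$.
\item[(b)] If $s=0$ and $iz_t+z_{xx}+nz=F$ on $Q_T$, with $n$ real and bounded, then
\begin{equation}\label{mass}
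\bigl|\,\|z(t)\|_{L^2}-\|z(0)\|_{L^2}\bigr|\le\|F\|_{L^1_tL^2_x}.
\end{equation}
\end{enumerate}
\end{lemma}

We measure a source by its integrals along light rays:
\[
\rho_F(y)=\sum_\pm\int_0^T|F^\odd(y\pm t,t)|\,dt .
\]
This function is even, and $\|\rho_F\|_{L^1}=4\|F\|_{L^1(Q_T)}$.

\begin{definition}\label{controlled}
A real continuous function $\nu$ on $[0,\infty)\times\R$ is $R$-controlled if $\nu|_{x=0}=0$ and its weak derivatives satisfy
\[
|\nu_x|+|\nu_t|\le\rho(x-t)+\rho(x+t)
\]
for some even $\rho\ge0$ with $\|\rho\|_{L^1(\R)}\le R$.
\end{definition}

\begin{lemma}\label{Dlem}
Let $F$ be a function on $Q_T$, and let $T\le T_1$. On $\R\times[0,T_1]$, with constants depending on $T_1$,
\begin{align}
\|\cD F\|_{L^\infty}+\|\cD F\|_{L^2_xL^\infty_t}&\lesssim\min\{\|F\|_{L^1},\|\rho_F\|_{L^2}\},\label{D1}\\
\|\cD F\|_{C^0_tH^1_x}+\|\partial_t\cD F\|_{C^0_tL^2_x}&\lesssim\|\rho_F\|_{L^2},\label{D2}\\
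\|\cD F\|_{M^s}&\lesssim\|F\|_{L^1}\qquad(|s|<\tfrac12).\label{D3}
\end{align}
If $T\le1$, then $\eta(t)\cD F$ is $C_0\|F\|_{L^1}$-controlled, where $C_0$ is an absolute constant.
\end{lemma}

\subsection{Nonlinear Estimates}

The first estimate is what gives the endpoint $s_0=-\frac14$.

\begin{proposition}\label{quad}
We have $\|\rho_{u\overline v}\|_{L^2}\lesssim\|u\|_{X_T^{-1/4,b_0}}\|v\|_{X_T^{-1/4,b_0}}$.
\end{proposition}

\begin{proof}
After taking extensions and using H\"older's inequality, it suffices to show that
\[
\|U(y+ct,t)\|_{L^4_yL^2_t}\lesssim\|U\|_{X^{-1/4,b_0}},\qquad c=\pm1.
\]
The Fourier transform of $U(y+ct,t)$ at $(\xi,\lambda)$ is $\widehat U(\xi,\lambda-c\xi)$. By Plancherel's theorem in $t$ and the inequalities of Minkowski, Hausdorff--Young and H\"older, the left side is at most a constant times
\[
\|\widehat U(\xi,\lambda-c\xi)\|_{L^2_\lambda L^{4/3}_\xi}
\le\sup_\lambda\Bigl(\int\frac{\lb\xi\rb\,d\xi}{\lb\lambda-c\xi+\xi^2\rb^{4b_0}}\Bigr)^{1/4}\|U\|_{X^{-1/4,b_0}}.
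\]
Complete the square and apply \eqref{calc} with $a=4b_0>1$.
\end{proof}

\begin{proposition}\label{bil}
For $|s|\le\frac12$ and $c=\pm1$, we have $\|f(x-ct)U\|_{X^{s,-b_0}}\lesssim\|f\|_{H^r}\|U\|_{X^{s,b_0}}$.
\end{proposition}

\begin{proof}
On each line $\tau+c\xi=\text{const}$, multiplication by $f(x-ct)$ acts as convolution in $\xi$ with $\widehat f/2\pi$. We bound the Hilbert--Schmidt norm of the weighted operator on each line. After completing the square and translating $\xi$ by $c/2$, it suffices to prove that, uniformly in $\lambda$,
\begin{equation}\label{HS}
\int_{\xi_1-\xi_2=\mu}\frac{\lb\xi_1\rb^{2s}\lb\xi_2\rb^{-2s}\,d\xi_2}{\lb\lambda+\xi_1^2\rb^{2b_0}\lb\lambda+\xi_2^2\rb^{2b_0}}\lesssim\lb\mu\rb^{2r}.
\end{equation}
By symmetry we may assume $|\xi_1|\ge|\xi_2|$ and replace the numerator by $\lb\xi_1\rb/\lb\xi_2\rb$.

Where $|\xi_1|\le4\lb\xi_2\rb$, we have $\lb\xi_1\rb\approx\lb\xi_2\rb\gtrsim\lb\mu\rb$. By Cauchy--Schwarz and \eqref{calc}, this region contributes at most a constant times
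\[
\int_{\lb\xi\rb\gtrsim\lb\mu\rb}\lb\lambda+\xi^2\rb^{-4b_0}\,d\xi\lesssim\lb\mu\rb^{-1}\le\lb\mu\rb^{2r}.
\]
Where $|\xi_1|>4\lb\xi_2\rb$, we have $\lb\xi_1\rb\approx\lb\mu\rb$ and $\max_j\lb\lambda+\xi_j^2\rb\gtrsim\lb\mu\rb^2$. The same two inequalities bound this region by
\[
\lb\mu\rb^{1-4b_0}\sum_{j=1,2}\int\lb\xi_2\rb^{-1}\lb\lambda+\xi_j^2\rb^{-2b_0}\,d\xi_2\lesssim\lb\mu\rb^{1-4b_0}=\lb\mu\rb^{2r}.\qedhere
\]
\end{proof}

\subsection{The Schr\"odinger Equation with a Potential}\label{potentials}

For $|s|\le\frac12$, let $\cP^s_T$ be the space of potentials $n=f_+(x-t)+f_-(x+t)+V$ on $Q_T$, with $f_\pm$ and $V$ real. Its norm is the infimum of
\[
\|f_+\|_{H^r}+\|f_-\|_{H^r}+\|V\|_{M^s}
\]
over all such representations. If this sum is at most $A$, then Proposition \ref{bil} and \eqref{cut} give
\begin{equation}\label{prod}
\|1_{[0,T]}\,nU\|_{X^{s,-b}}\lesssim T^{b-b_0}A\,\|U\|_{X^{s,b}}.
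\end{equation}
For $u\in X^{s,b}_T$ we define $nu$ as the restriction of $nU$ to $Q_T$, where $U$ extends $u$. Mollifying $U$ shows that the result depends neither on the extension nor on the representation of $n$.

Suppose that $(u,n)\in\cX^{s_0}_T\times\cY^{s_1}_T$ satisfies the Klein-Gordon part of \eqref{KGS}, with $s_0\ge-\frac14$. Proposition \ref{quad} and \eqref{D2} place $\cD|u|^2$ in $\cV_T\cap C^1_tL^2_x\subset\cY_T^{s_1}$. Hence $n=m+\cD|u|^2$ by Lemma \ref{KG}, and $n\in\cP^{1/2}_T$ by \eqref{mult}. So the product in \eqref{KGS} is defined. Part (a) of the next proposition then shows that \eqref{KGS} and \eqref{fixed} are equivalent.

\begin{proposition}\label{linear}
Let $|s|<\frac12$, $T\le T_1$ and $\|n\|_{\cP^s_T}\le A$. Consider
\begin{equation}\label{lin}
iu_t+u_{xx}+nu=F\ \text{ on }Q_T,\qquad u|_{t=0}=\varphi|_{\R^+},\qquad u|_{x=0}=g,
\end{equation}
where $\varphi\in H^s(\R)$, $g\in H^{\sigma(s)}(0,T)$ and $F\in X^{s,-b}$.
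\begin{enumerate}
\item[(a)] There is a unique solution in $\cX^s_T$, and
\[
\|u\|_{\cX^s_T}\le C(A,T_1)\bigl(\|\varphi\|_{H^s}+\|g\|_{H^{\sigma(s)}}+\|F\|_{X^{s,-b}}\bigr).
\]
If $\tilde u$ has the same data and forcing, and a potential with $\|\tilde n\|_{\cP_T^s}\le A$, then $\|u-\tilde u\|_{\cX^s_T}\le C(A,T_1)\|n-\tilde n\|_{\cP^s_T}\|\tilde u\|_{\cX^s_T}$.
\item[(b)] If $\|n\|_{\cP^{1/2}_T}\le A$, $F=0$ and $T\le T_0(A)$, then $\|u\|_{L^\infty_xL^2_t}\lesssim\|\varphi\|_{H^{-1/2}}+\|g\|_{L^2}$.
\item[(c)] If $s=0$, $g=0$ and $F\in L^2$, then $u$ satisfies \eqref{mass}.
\end{enumerate}
\end{proposition}

The constant in (a) grows far too quickly with $A$ for a global argument. The following substitute is the central estimate of the paper. Both propositions are proved in Section \ref{proofs}.

\begin{proposition}\label{flux}
There is an absolute constant $C_1$ with the following property. Let $T\le1$ and $n=n'+\nu$, where $\|n'\|_{\cP^0_T}\le A$ and $\nu$ is $R$-controlled with $R\ge R_0(A)$. Let $g\in H^{1/8}(\R)$, and let $w\in\cX^0_T$ solve \eqref{lin} with $\varphi=0$, $F=0$ and boundary data $g_{\le N}$. Then
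\[
\|w\|_{L^\infty_tL^2_x}\le C_1R^{1/2}\|g\|_{H^{1/8}}+C(A)\sum_{K\le N}K^{1/2}\|g_K\|_{L^2}.
\]
\end{proposition}

\section{Local Existence \& Smoothing}\label{lwp}

Fix $T_1$. In this section and the next, constants may depend on $T_1$ and on the norms of the data. Put $\theta=2(b-b_0)>0$. For intervals $I\subset[0,T]$ with $T\le T_1$, Proposition \ref{quad}, \eqref{D2} and \eqref{cut} give
\begin{equation}\label{short}
\|\cD(1_Iu\overline v)\|_{C^0([0,T_1];H^1)}\lesssim|I|^\theta\|u\|_{\cX^{s_0}_T}\|v\|_{\cX^{s_0}_T}.
\end{equation}

Suppose that a solution is given on $[0,t_0]$, with $t_0\le T_1-1$ and $\|u\|_{\cX^{s_0}_{t_0}}\le L$. We allow $t_0=0$, in which case nothing is assumed. Let $\nu^0=\cD(1_{[0,t_0]}|u|^2)$. For $\delta\le1$, consider the closed set
\[
\{\nu\in\cV_{t_0+\delta}:\ \nu=\nu^0\text{ on }[0,t_0],\ \|\nu-\nu^0\|_{\cV_{t_0+\delta}}\le1\}.
\]
By Proposition \ref{linear}(a), the map $\nu\mapsto u[\nu]\in\cX^{s_0}_{t_0+\delta}$ is bounded and Lipschitz on this set, with constants $C(L)$, and $u[\nu]=u$ on $[0,t_0]$. Therefore
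\[
\Gamma\nu-\nu^0=\cD\bigl(1_{[t_0,t_0+\delta]}|u[\nu]|^2\bigr).
\]
By \eqref{short}, $\Gamma$ is a contraction of the set into itself once $C(L)\delta^\theta$ is small.

Taking $t_0=0$ gives a local solution, on an interval determined by the norms of the data. In general, a solution extends by a time depending only on $L$. The smoothing statement in Theorem \ref{main} follows from $n-m=\cD|u|^2$, \eqref{D2} and Proposition \ref{quad}.

\section{Uniqueness}\label{uni}

Let $(u,m+\nu)$ and $(\tilde u,\tilde m+\tilde\nu)$ be solutions on $[0,T]$ whose data are at distance $\epsilon$. Suppose that $\nu$ and $\tilde\nu$ have norm at most $L$ in $\cV_T$, and put $d(t)=\|\nu-\tilde\nu\|_{\cV_t}$. Lemma \ref{KG} and Proposition \ref{linear}(a) give
\[
\|u-\tilde u\|_{\cX^{s_0}_t}\le C(L)(\epsilon+d(t)),\qquad 0<t\le T.
\]
Split the source $|u|^2-|\tilde u|^2$ at time $t$ and apply \eqref{short} to each part. This yields
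\[
d(t+\delta)\le C(L)(\epsilon+d(t))+C(L)\delta^\theta(\epsilon+d(t+\delta)).
\]
Choose $C(L)\delta^\theta\le\frac12$ and iterate from $d(0)=0$. We obtain $d(T)\le C(L)\epsilon$ and, using \eqref{D2} again,
\begin{equation}\label{lip}
\|u-\tilde u\|_{\cX^{s_0}_T}+\|n-\tilde n\|_{\cY^{s_1}_T}\le C(L)\epsilon.
\end{equation}

The case $\epsilon=0$ is uniqueness. For a fixed first solution and small $\epsilon$, continuity of $d$ shows that one may take $L=\|\nu\|_{\cV_T}+1$. Hence the solution map is locally Lipschitz.

There is therefore a unique maximal solution, on an interval $[0,T^*)$. By Section \ref{lwp},
\begin{equation}\label{blow}
T^*<\infty\quad\Longrightarrow\quad\sup_{T<T^*}\|u\|_{\cX^{s_0}_T}=\infty.
\end{equation}

\section{Global Existence}\label{globalsec}

Assume that $T^*<\infty$. We shall contradict \eqref{blow}.

\medskip\noindent\textbf{Step 1: Choice of a final interval.}
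Since $s_0\ge-\frac14$, we have $g\in H^{1/8}$. By \eqref{cut} and density, $\|1_Ig\|_{H^{1/8}}\to0$ as $|I|\to0$. Choose $t_0\in(0,T^*)$ so that $\delta=T^*-t_0$ is at most $1$, Proposition \ref{linear}(b) applies to the potential $m$ on $[t_0,T^*]$ with $s=-\frac14$, and
\begin{equation}\label{gsmall}
2C_0^{1/2}C_1\|1_{[t_0,T^*]}g\|_{H^{1/8}}\le\tfrac12.
\end{equation}
Let $\nu^0=\cD(1_{[0,t_0]}|u|^2)$. By Lemma \ref{Dlem}, it belongs to $C^0_tH^1_x\cap L^2_xL^\infty_t$ on $[0,T^*]$. Let $\varphi\in H^{-1/4}(\R)$ extend $u(t_0)$.

Now move the origin of time to $t_0$, and replace $g$ by $1_{[0,\delta]}g$. For every $T<\delta$ we have
\[
n=m+\nu^0+\cD|u|^2\quad\text{on }Q_T.
\]
Below, $C$ may depend on everything chosen so far, but not on $T$, $N$ or $R$.

\medskip\noindent\textbf{Step 2: The high frequencies.}
Define
\[
\alpha_N=N^{\frac14}\bigl(\|P_{>N}\varphi\|_{H^{-1/2}}+\|g_{>N}\|_{L^2}\bigr)
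+N^{-\frac14}\Bigl(\|P_{\le N}\varphi\|_{L^2}+\sum_{K\le N}K^{\frac12}\|g_K\|_{L^2}\Bigr).
\]
The first term is bounded by a multiple of $\|P_{>N}\varphi\|_{H^{-1/4}}+\|g_{>N}\|_{H^{1/8}}$. The second is bounded by $\sum_{K\le N}(K/N)^{1/4}c_K$ for a sequence $c_K\to0$. Hence $\alpha_N\to0$.

Let $W_N$ solve \eqref{lin} on $Q_\delta$ with potential $m$, data $(P_{>N}\varphi,g_{>N})$ and $F=0$. Propositions \ref{linear} and \ref{quad} give a constant $M>0$, independent of $N$, such that
\begin{equation}\label{W}
\|\rho_{2|W_N|^2}\|_{L^2}\le M,\qquad \|W_N\|_{L^\infty_xL^2_t}\le C\alpha_NN^{-1/4}.
\end{equation}

\medskip\noindent\textbf{Step 3: A substitute for the mass.}
For $T<\delta$, let
\[
\mu_T=\inf\bigl\{\|F_1\|_{L^1(Q_T)}:\ |u|^2=F_1+F_2\text{ on }Q_T,\ F_1,F_2\ge0,\ \|\rho_{F_2}\|_{L^2}\le M\bigr\}.
\]
This is finite. Indeed, $1_{x\le X}|u|^2$ is integrable for every $X$, and $\rho_{1_{x>X}|u|^2}\to0$ in $L^2$ as $X\to\infty$, by dominated convergence. We claim that
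\begin{equation}\label{claim}
\sup_{T<\delta}\mu_T<\infty.
\end{equation}

Suppose that $R=2C_0\mu_T$ is large, and take an admissible pair with $\|F_1\|_{L^1}\le2\mu_T$. By Lemma \ref{Dlem}, $\nu=\eta\,\cD F_1$ is $R$-controlled. The same lemma gives, for $n'=m+\nu^0+\cD F_2$,
\begin{equation}\label{nsize}
n=n'+\nu,\qquad\|n'\|_{\cP^0_T}\le C,\qquad\|n-m\|_{L^2_xL^\infty_t}\le CR.
\end{equation}
Choose $N$ with $R^2\le N<2R^2$. The function $v=u-W_N$ solves
\[
iv_t+v_{xx}+nv=-(n-m)W_N,\qquad v|_{t=0}=P_{\le N}\varphi,\qquad v|_{x=0}=g_{\le N}.
\]
By \eqref{W} and \eqref{nsize},
\[
\|P_{\le N}\varphi\|_{L^2}+\|(n-m)W_N\|_{L^2(Q_T)}\le\alpha_NN^{1/4}+CR\alpha_NN^{-1/4}\le C\alpha_NR^{1/2}.
\]
By uniqueness in $\cX_T^{-1/4}$, $v$ is the sum of the function $w$ of Proposition \ref{flux} and a solution in $\cX^0_T$ with zero boundary data. Propositions \ref{flux} and \ref{linear}(c) therefore give
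\begin{equation}\label{v}
\|v\|_{L^\infty_tL^2_x}\le R^{1/2}\bigl(C_1\|g\|_{H^{1/8}}+C\alpha_N\bigr).
\end{equation}

On the other hand, $|u|^2\le2|v|^2+2|W_N|^2$. By \eqref{W}, the pair
\[
F_1'=\min\{|u|^2,2|v|^2\},\qquad F_2'=|u|^2-F_1'\le2|W_N|^2
\]
is admissible. Since $T\le1$, it follows that $R=2C_0\mu_T\le4C_0\|v\|_{L^\infty_tL^2_x}^2$. Combining this with \eqref{v} and \eqref{gsmall}, we find
\[
1\le\tfrac12+C\alpha_N.
\]
As $\alpha_N\to0$, this bounds $N$, and hence $R$, independently of $T$. This proves \eqref{claim}.

\medskip\noindent\textbf{Step 4: Conclusion.}
By \eqref{claim}, for each $T<\delta$ we can write $\cD|u|^2=\cD F_1+\cD F_2$ with $\|F_1\|_{L^1}+\|\rho_{F_2}\|_{L^2}\le C$. By \eqref{D3}, \eqref{D2} and \eqref{mult}, both terms are bounded in $M^{s_0}$. In the original time variable, this says that $\|n\|_{\cP^{s_0}_T}$ is bounded for $T<T^*$. Proposition \ref{linear}(a) then bounds $\|u\|_{\cX^{s_0}_T}$, contradicting \eqref{blow}. Thus $T^*=\infty$.

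If $s_0\ge0$ and $g=0$, Proposition \ref{linear}(c) gives conservation of mass. Since $L^1(\R)\subset H^{s_1-1}(\R)$, we get $\|(|u|^2)^\odd(t)\|_{H^{s_1-1}}\lesssim\|u_0\|_{L^2}^2$. The Klein-Gordon energy inequality on $\R$ now gives \eqref{growth}. This completes the proof of Theorem \ref{main}.

\section{Sharpness}\label{sharpsec}

We prove Theorem \ref{sharp}. Fix $\varphi\in C_c^\infty(1,2)$ with $\|\varphi\|_{L^2}=1$, and let
\[
u_0^K=\epsilon K^{1/4}e^{iKx}\varphi.
\]
Then $\|u_0^K\|_{H^s}\lesssim\epsilon K^{s+1/4}$. We use the theory at $s_0=-\frac14$, with $m=0$. For small $\epsilon$, Proposition \ref{linear}(a) and \eqref{short} show that $\Gamma$ is a contraction on the unit ball of $\cV_1$, and that
\begin{equation}\label{expand}
\|n^K\|_{\cV_1}\lesssim\epsilon^2,\qquad\|u^K-u[0]\|_{\cX_1^{-1/4}}\lesssim\epsilon^3,\qquad\bigl\|n^K-\cD|u[0]|^2\bigr\|_{\cV_1}\lesssim\epsilon^4.
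\end{equation}
As in the argument of Bejenaru and Tao \cite{BT}, it remains to bound the quadratic term from below.

We have $u[0](x,t')=U(x,t')-U(-x,t')$, where
\[
|U(x,t')|=\epsilon K^{1/4}\bigl|(e^{it'\Delta}\varphi)(x-2Kt')\bigr|.
\]
For large $K$ and $t'\in[\frac t4,\frac t2]$, the mass of $u[0](t')$ in $[\frac13Kt,\frac32Kt]$ is therefore at least $\frac12\epsilon^2K^{1/2}$. Take $0\le\vartheta\in C_c^\infty(\R^+)$ equal to $1$ on $[\frac t4,2t]$, and let $\vartheta_K=\vartheta(\cdot/K)$. For $x\ge1$ the cone in \eqref{Ddef} lies in $y\ge0$, and $J_0\ge\frac12$ on $[0,1]$. Together with \eqref{expand}, this gives, for large $K$,
\[
\int n^K(x,t)\vartheta_K(x)\,dx\ge\bigl(ct^2\epsilon^2-C(t)\epsilon^4\bigr)K^{1/2}.
\]
Fix $\epsilon$ so that the bracket is positive. Since $\|\vartheta_K\|_{H^{-a}}\le C(a,t)K^{1/2}$ for every $a$, the theorem follows.

\section{Proofs of Estimates}\label{proofs}

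\subsection{Proof of Lemma \ref{Slem}: The Free Schr\"odinger Problem}

For $|s|\le\frac12$ we have
\begin{equation}\label{calc2}
\int\lb\xi\rb^{-2s}\lb\tau+\xi^2\rb^{2b-2}\,d\xi\lesssim\lb\tau\rb^{-s-\frac12}.
\end{equation}
Indeed, on $\xi^2\ge|\tau|/2$ we use $\lb\xi\rb^{-2s}\lesssim\lb\xi\rb\lb\tau\rb^{-s-1/2}$ and \eqref{calc}. The remaining region contributes $O(\lb\tau\rb^{2b-\frac32-s}\log(2+|\tau|))$, which is acceptable because $b<\frac12$.

By Cauchy--Schwarz in $\xi$ and density, \eqref{calc2} gives $X^{s,1-b}\subset C^0_xH_t^{\sigma(s)}$. With \eqref{xsb}, this proves all the bounds for $U$. Since $0\le\sigma(s)<\frac12$, the cutoff $1_{[0,T]}$ is bounded on $H^{\sigma(s)}$. So it remains to treat $\eta\cB g$ for $g\in H^{\sigma(s)}(\R)$ supported in $[0,1]$.

The $C^0_xH_t^{\sigma(s)}$ bound follows from $|e^{-k|x|}|\le1$. The space-time Fourier transform of $e^{-t}\cB g$ is
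\[
\frac{2k(\tau)\widehat G(\tau)}{\tau+\xi^2-i},\qquad |k(\tau)|^2=\lb\tau\rb.
\]
Hence \eqref{calc2}, with $-s$ in place of $s$, gives the $X^{s,b}$ bound.

Finally let $|s|<\frac12$, and first take $g\in C_c^\infty(0,1)$. Define $H$ by $\widehat H=k\widehat G$. The last formula shows that $(i\partial_t+\partial_x^2)\cB g=-2e^tH(t)\delta_0(x)$. Also $\|H\|_{H^{-\sigma(-s)}}\lesssim\|g\|_{H^{\sigma(s)}}$, because $\sigma(s)+\sigma(-s)=\frac12$. For $0\le t\le2$ and a test function $\phi$, Duhamel's formula gives
\[
|\lb\cB g(t),\phi\rb|\lesssim\|H\|_{H^{-\sigma(-s)}}\bigl\|1_{[0,t]}(t')e^{t'}(e^{i(t'-t)\Delta}\phi)(0)\bigr\|_{H^{\sigma(-s)}_{t'}}\lesssim\|g\|_{H^{\sigma(s)}}\|\phi\|_{H^{-s}}.
\]
Here we used $\sigma(-s)<\frac12$ and the trace bound already proved for $U$. The $C^0_tH^s_x$ statement follows by density, and so does $\cB g|_{t=0}=0$.

\subsection{Proof of Lemma \ref{reflect}: Odd Reflection}

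In both cases $iz_t+z_{xx}=F'$ with $F'\in L^1_tL^2_x$. For $\vartheta\in C_c^\infty(0,T)$ write $z_\vartheta=\int z\vartheta\,dt$. Then $z_\vartheta$ is continuous on $[0,\infty)$ and $z_\vartheta(0)=0$. Its second derivative $iz_{\vartheta'}+F'_\vartheta$ is square integrable near $0$. So the odd extension of $z_\vartheta$ is $C^1$, and its second derivative has no singular part at $0$. Thus $z^\odd\in C^0_tH^s(\R)$ solves the Schr\"odinger equation on the whole line with source $(F')^\odd$. Part (a) follows from uniqueness on $\R$. Part (b) follows from the $L^2$ identity on $\R$, in which the real potential $n(|x|,t)$ makes no contribution.

\subsection{Proof of Lemma \ref{Dlem}: The Klein-Gordon Duhamel Term}

The integral of $|F^\odd|$ over the cone in \eqref{Ddef} is at most $\int_{x-t}^{x+t}\rho_F$. Hence $|\cD F(x,t)|\le(1_{[-T_1,T_1]}*\rho_F)(x)$, and Young's inequality gives \eqref{D1}. Since $J_0(\sqrt z)$ is entire in $z$,
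\[
(\partial_t\pm\partial_x)\cD F=\int_0^tF^\odd(x\pm(t-t'),t')\,dt'+\int_0^t\!\!\int_{|x-y|\le t-t'}j_\pm(x-y,t-t')F^\odd(y,t')\,dy\,dt'
\]
with smooth kernels $j_\pm$. Put $\rho^*=\rho_F+1_{[-2T_1,2T_1]}*\rho_F$, which is even. Then
\[
|\cD F|+|\nabla_{x,t}\cD F|\lesssim\rho^*(x-t)+\rho^*(x+t),\qquad 0\le t\le T_1.
\]
This gives \eqref{D2} and, by \eqref{mult}, also \eqref{D3}. Taking $T_1=2$ gives the last assertion. The continuity statements follow from dominated convergence and the continuity of translations in $L^2$.

\subsection{Proof of Proposition \ref{linear}: Solvability with a Potential}

For $T\le T_0(A)$, Lemma \ref{Slem} and \eqref{prod} show that
\[
U\mapsto\cS(\varphi,g,F-1_{[0,T]}nU)
\]
is a contraction on $X^{s,b}$ with constant $\frac12$. Its fixed point restricts to a solution with the bound in (a). Under the hypotheses of (b), we estimate the same fixed point using Lemma \ref{Slem} and \eqref{prod} at regularity $-\frac12$. Since $\sigma(-\frac12)=0$, this gives (b).

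For uniqueness, let $u\in\cX^s_T$ have zero data and zero forcing, and let $U\in X^{s,b}$ be any extension of $u$. By Lemma \ref{reflect}(a), $u=\cS(0,0,-1_{[0,T]}nU)$ on $Q_T$. Thus $\|u\|_{X^{s,b}_T}\le\frac12\|U\|_{X^{s,b}}$. Taking the infimum over $U$ gives $u=0$.

For larger $T$ we solve on consecutive short intervals. By \eqref{cut}, the concatenation belongs to $\cX^s_T$. It solves the equation across the junctions, because it is continuous in time and primitives of elements of $H^{-b}_t$ are continuous. The difference $u-\tilde u$ solves \eqref{lin} with zero data and forcing $(\tilde n-n)\tilde u$, so \eqref{prod} completes (a).

If $f_\pm$ are mollified, then $n$ is bounded and (c) is Lemma \ref{reflect}(b). The general case follows by passing to the limit with (a).

\subsection{Proof of Proposition \ref{flux}: Mass Entering Through the Boundary}

Increasing $A$, write $n'=f_+(x-t)+f_-(x+t)+V$ with $\|f_\pm\|_{H^r},\|V\|_{L^\infty}\le A$ and $A\ge1$. By mollification and Proposition \ref{linear}(a), we may assume that $f_\pm$ are smooth and bounded. Let $\rho$ be as in Definition \ref{controlled}, and put $\omega_\ell(t)=\int_{t-\ell}^{t+\ell}\rho$. Integrating $\nu_x$ from the boundary, and using that $\rho$ is even, we get the first of the bounds
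\begin{equation}\label{omega}
|\nu(x,t)|\le\omega_x(t)\le R,\qquad\|\omega_\ell\|_{L^1}\le2R\ell,\qquad\|\omega_\ell\|_{L^2}\le R(2\ell)^{1/2}.
\end{equation}
The other two follow from Fubini's theorem and interpolation.

Write $L_n=i\partial_t+\partial_x^2+n$, and define $L_\nu$ likewise. We treat each piece of the boundary data separately, by building an approximate solution $\Psi$ for $L_\nu$ with that boundary value. The rough waves $f_\pm$ are then removed by an exponential factor, a device familiar for singular potentials (see e.g.\ \cite{DW}). For $\kappa\ge1$ let
\[
\phi_\pm=(\kappa^2-\partial_x^2)^{-1}f_\pm,\qquad\Phi(x,t)=\sum_\pm\bigl(\phi_\pm(x\mp t)-\phi_\pm(\mp t)\bigr).
\]
Then $\Phi|_{x=0}=0$. Since $r>-\frac12$, Cauchy--Schwarz and Plancherel give
\begin{equation}\label{phi}
\|\phi_\pm\|_{L^\infty}+\|\phi_\pm'\|_{L^\infty}\lesssim A,\qquad\kappa^2\|\phi_\pm\|_{L^2}+\kappa\|\phi_\pm'\|_{L^2}\lesssim A\kappa^{1/2}.
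\end{equation}
A direct computation shows that
\begin{equation}\label{gauge}
e^{-\Phi}L_n(e^\Phi\Psi)=L_\nu\Psi+2\Phi_x\Psi_x+\Bigl(i\Phi_t+\Phi_x^2+V+\kappa^2\sum_\pm\phi_\pm(x\mp t)\Bigr)\Psi.
\end{equation}
Let $w$ be the exact solution with zero initial data and the same boundary data as $\Psi$. Lemma \ref{reflect}(b), applied to $w-e^\Phi\Psi$, gives
\begin{equation}\label{compare}
\|w\|_{L^\infty_tL^2_x}\le2\|e^\Phi\Psi\|_{L^\infty_tL^2_x}+\|L_n(e^\Phi\Psi)\|_{L^1_tL^2_x}\qquad\text{on }Q_T.
\end{equation}

We normalize each piece of the boundary data to have $L^2(\R)$ norm $1$. Let $C_2$ be a large absolute constant, to be fixed in Case 3. We shall prove that
\begin{equation}\label{pieces}
\|w\|_{L^\infty_tL^2_x}\le
\begin{cases}
C\,(R^{1/2}K^{1/8}+R^{1/4}K^{3/4}),&K\le C_2R^{1/2},\\
C(A)\,(RK^{-1}+K^{1/2}),&K>C_2R^{1/2},
\end{cases}
\end{equation}
where $C$ is absolute. This implies the proposition. Indeed, $\|g_K\|_{L^2}\lesssim K^{-1/4}\|g\|_{H^{1/8}}$, so the first range sums to an absolute multiple of $R^{1/2}\|g\|_{H^{1/8}}$. The terms $C(A)RK^{-1}$ sum to $C(A)R^{3/8}\|g\|_{H^{1/8}}$, which is at most $R^{1/2}\|g\|_{H^{1/8}}$ when $R\ge R_0(A)$.

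\medskip\noindent\textbf{Case 1: $K\le C_2R^{1/2}$.}
Let $\psi=e^{-x\sqrt{D_t}}g_K$, where $\sqrt\tau=-i|\tau|^{1/2}$ for $\tau<0$. Then $i\psi_t+\psi_{xx}=0$. By Plancherel's theorem and Bernstein's inequality in $t$, the function $q=|\psi|+K^{-1}|\psi_x|$ satisfies
\begin{equation}\label{q}
\|q\|_{L^\infty_xL^2_t}\lesssim1,\qquad\|q\|_{L^\infty}\lesssim K.
\end{equation}
Put $\Lambda(\ell)=K\ell^{-1}+\ell^{-2}$, and let $d(t)$ be the unique positive solution $\ell$ of
\[
\omega_\ell(t)+R\ell=\Lambda(\ell).
\]
It exists because the left side increases from $0$ to $\infty$ while the right side decreases from $\infty$ to $0$. Since $\omega_{\ell+|t-t'|}(t')\ge\omega_\ell(t)$, we have $d(t')\le d(t)+|t-t'|$. So $d$ is $1$-Lipschitz. From $Rd\le\Lambda(d)$ and $K\le C_2R^{1/2}$ we get $d\lesssim R^{-1/4}$.

Take $\Psi=\zeta(x/d(t))\psi$ and $\kappa=1$. On the support of $\Psi$ we have $|\nu|\le\Lambda(d)$ by \eqref{omega}. Hence, on this set,
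\[
|L_\nu\Psi|\lesssim\Lambda(d)\,q,\qquad|\Psi|+|\Psi_x|\lesssim d\,\Lambda(d)\,q,\qquad|\Phi|\lesssim Ad,
\]
and the constants in the first two bounds are absolute. For $R\ge R_0(A)$, the small factor $d$ absorbs all dependence on $A$ in \eqref{gauge}. We obtain $|\Phi|\le1$ on the support of $\Psi$ and, with an absolute constant,
\[
|L_n(e^\Phi\Psi)|\lesssim\Lambda(d(t))\,1_{x\le d(t)}\,q.
\]

For $\ell\in2^{\mathbb Z}$ let $E_\ell=\{t\in[0,T]:\ell/2<d(t)\le\ell\}$. If $E_\ell$ is nonempty, then $R\ell\lesssim\Lambda(\ell)$. On $E_\ell$ we have $\omega_\ell+R\ell\ge\Lambda(\ell)$, so Chebyshev's inequality and \eqref{omega} give
\[
|E_\ell|\le3R\ell/\Lambda(\ell)\le3R\ell^3.
\]
By \eqref{q}, the set $E_\ell$ contributes to $\|L_n(e^\Phi\Psi)\|_{L^1_tL^2_x}$ at most a constant times
\[
\Lambda(\ell)\ell^{1/2}\min\{|E_\ell|^{1/2},K|E_\ell|\}\lesssim R^{1/2}(1+K\ell)^{1/2}\min\{1,(K^2R\ell^3)^{1/2}\}.
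\]
The scales $\ell>K^{-1}$ that occur satisfy $\ell\lesssim(K/R)^{1/2}$, so their sum is $O(R^{1/4}K^{3/4})$. The scales $\ell\le K^{-1}$ that occur satisfy $R\ell^3\lesssim1$. Since $\min\{1,y\}\le y^{1/8}$, their sum is $O(R^{1/2}K^{1/8})$. Finally, $\|e^\Phi\Psi\|_{L^\infty_tL^2_x}\lesssim K\lesssim R^{1/4}K^{3/4}$ by \eqref{q}. Thus \eqref{compare} gives the first line of \eqref{pieces}.

\medskip
When $K>C_2R^{1/2}$, we split $g_K=g_K^++g_K^-$ according to the sign of $\tau$, and normalize each part.

\medskip\noindent\textbf{Case 2: $K>C_2R^{1/2}$ and $\tau>0$.}
Take $\Psi=e^{-x\sqrt{D_t}}g_K^+$ and $\kappa=1$. Then $L_\nu\Psi=\nu\Psi$ and $\|\partial_x^j\Psi(x,\cdot)\|_{L^2_t}\le K^je^{-Kx/2}$. With Bernstein's inequality in $t$, this gives
\[
\|\Psi\|_{L^\infty_tL^2_x}+\|\Psi\|_{L^2}+\|\Psi_x\|_{L^2}\lesssim K^{1/2}.
\]
Decomposing into the strips $\ell/2<x\le\ell$ and using \eqref{omega}, we also have
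\[
\|\nu\Psi\|_{L^1_tL^2_x}\lesssim\sum_{\ell\in2^{\mathbb Z}}\|\omega_\ell\|_{L^2}\,\ell^{1/2}e^{-K\ell/4}\lesssim RK^{-1}.
\]
Now \eqref{phi}, \eqref{gauge} and \eqref{compare} give the second line of \eqref{pieces} for $g_K^+$.

\medskip\noindent\textbf{Case 3: $K>C_2R^{1/2}$ and $\tau<0$.}
Fix a smooth positive function $\beta$ which equals $\sqrt{-\tau}$ on $[-2,-\frac18]$ and equals $1$ outside a compact set. Let $B=K\beta(D_t/K^2)$. This operator is self-adjoint on $L^2_t$. Each of $K^{-1}B$ and $KB^{-1}$ is the identity plus convolution with a kernel $K^2j(K^2t)$, for a fixed Schwartz function $j$.

The map $x\mapsto\nu(x,\cdot)$ is continuous into $L^\infty(\R)$. Hence the linear ordinary differential equation
\begin{equation}\label{side}
\psi_{xx}+B^2\psi+\nu\psi=0,\qquad\psi|_{x=0}=g_K^-,\qquad\psi_x|_{x=0}=0
\end{equation}
has a solution in $C^2([0,K];L^2_t(\R))$. On the strip $\Sigma=(0,K)\times\R$ we use the norm
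\[
\|\psi\|_Z=\sup\bigl\{\|\gamma(x-ct)\psi\|_{L^2(\Sigma)}:\ c=\pm1,\ \|\gamma\|_{L^2(\R)}\le1\bigr\}.
\]
It suffices to take $\gamma$ continuous, nonnegative and compactly supported. This norm is invariant under time translations, so convolution in $t$ with a finite measure is bounded on $Z$. In particular $\|\psi\|_Z\lesssim K^{-1}\|B\psi\|_Z$. Put
\[
e=|\psi_x|^2+|B\psi|^2,\qquad S^2=\|\psi_x\|_Z^2+\|B\psi\|_Z^2.
\]
Then $S<\infty$, because $\psi_x$ and $B\psi$ lie in $L^2_tH^1_x\subset L^2_tL^\infty_x$ on $\Sigma$. We claim that
\begin{equation}\label{sideest}
S^2+\sup_{0\le x\le K}\int e\,dt\lesssim K^2.
\end{equation}

Given $\gamma$ and $c$, define
\[
a(x,t)=1+\int_{x-ct}^\infty\gamma^2,\qquad\cE(x)=\int a\,(e+\nu|\psi|^2)\,dt.
\]
We have $1\le a\le2$ and $|\nu|\le R\le C_2^{-2}K^2$. For large $C_2$ it follows that $\cE(x)\ge\frac12\int e\,dt$ and $\cE(0)\lesssim K^2$. The function $\cE$ is absolutely continuous. By \eqref{side} and the self-adjointness of $B$,
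\[
\cE'(x)+\int\gamma^2e\,dt=\int(a\nu_x-\gamma^2\nu)|\psi|^2\,dt+2\Re\int[a,B]\psi_x\,\overline{B\psi}\,dt,
\]
where $\gamma$ is evaluated at $x-ct$. By Definition \ref{controlled},
\[
\iint_\Sigma|a\nu_x-\gamma^2\nu|\,|\psi|^2\lesssim R\|\psi\|_Z^2\lesssim RK^{-2}S^2.
\]
For the commutator we use
\[
|a(x,t)-a(x,t-t')|\le|t'|\int_0^1\gamma^2(x-ct+c\lambda t')\,d\lambda.
\]
Cauchy--Schwarz with the weight $\gamma^2(x-ct+c\lambda t')$ then gives
\[
\iint_\Sigma\bigl|[a,B]\psi_x\bigr|\,|B\psi|\le K\int K^2|j(K^2t')|\,|t'|\,dt'\;\|\psi_x\|_Z\|B\psi\|_Z\lesssim K^{-1}S^2.
\]
Integrate the identity for $\cE'$ and take the supremum over $x$, $\gamma$ and $c$. The left side of \eqref{sideest} is then at most $CK^2+C(RK^{-2}+K^{-1})S^2$, with $C$ absolute. Since $R\ge1$, we can fix $C_2$ so large that the last term is absorbed. This proves \eqref{sideest}.

Next we return from $B^2$ to $i\partial_t$. Let $\Pi=p(D_t/K^2)$, where $p\in C_c^\infty(-2,-\frac18)$ equals $1$ on $[-1,-\frac14]$. Then $\Pi g_K^-=g_K^-$ and $\Pi B^2=i\partial_t\Pi$, so
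\[
L_\nu\Pi\psi=[\nu,\Pi]\psi.
\]
By Definition \ref{controlled}, $|\nu(x,t)-\nu(x,t-t')|\le\sum_\pm\omega_{|t'|}(x\pm t)$. With \eqref{omega} and \eqref{sideest}, this gives
\[
\|[\nu,\Pi]\psi\|_{L^2(\Sigma)}\lesssim\int K^2|\check p(K^2t')|\,R|t'|^{1/2}\,dt'\;\|\psi\|_Z\lesssim RK^{-1}.
\]
Take $\Psi=\zeta(x/K)\Pi\psi$. Using \eqref{sideest} also for the terms in which derivatives fall on the cutoff, we obtain
\[
\|\Psi\|_Z+K^{-1}\|\Psi_x\|_Z\lesssim1,\qquad\|\Psi\|_{L^2(\Sigma)}\lesssim K^{1/2},\qquad\|L_\nu\Psi\|_{L^2(\Sigma)}\lesssim RK^{-1}+K^{1/2}.
\]
We have $\Psi_t,\Psi_{xx}\in L^2(\Sigma)$ and $\Psi_x|_{x=0}=0$, so the mass identity for $\Psi$ has no boundary term. Integrating it from $t=-\infty$ gives
\[
\|\Psi\|_{L^\infty_tL^2_x}^2\le2\|\Psi\|_{L^2(\Sigma)}\|L_\nu\Psi\|_{L^2(\Sigma)}\lesssim(RK^{-1}+K^{1/2})^2.
\]

Finally, take $\kappa=K$ in \eqref{gauge}. By \eqref{phi},
\[
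\|\Phi_x\Psi_x\|_{L^2}+K^2\|\phi_\pm(x\mp t)\Psi\|_{L^2}\lesssim AK^{-1/2}\|\Psi_x\|_Z+AK^{1/2}\|\Psi\|_Z\lesssim AK^{1/2}.
\]
The remaining coefficients in \eqref{gauge}, and $e^\Phi$, are bounded by $C(A)$. Since $T\le1$, \eqref{compare} gives the second line of \eqref{pieces} for $g_K^-$. This completes the proof.

\appendix
\section{Proof of Lemma \ref{KG}: The Linear Klein-Gordon Problem}\label{app}

Let $n_0^e$ and $n_1^e$ be the extensions of minimal norm. Put $q=(1-\partial_x^2)^{-1}n_1^e$ and $p=-q'$. Then $p,q\in H^{s_1}(\R)$ and $n_1^e=p'+q$. Define
\[
f_-=\tfrac12(n_0^e+p),\qquad f_+(y)=\tfrac12\,1_{y>0}\,(n_0^e-p)(y)+1_{y<0}\,\bigl(h(-y)-f_-(-y)\bigr).
\]
Both belong to $H^{s_1}(\R)$, since $|s_1|<\frac12$. The function $m^0=f_+(x-t)+f_-(x+t)$ lies in $\cY^{s_1}_T$ and solves the wave equation with data $(n_0,p',h)$.

Let $V_0$ solve the Klein-Gordon equation on $\R$ with initial data $(0,(q|_{\R^+})^\odd)$ and source $-(m^0|_{x>0})^\odd\in C^0_tH^{s_1}_x$. Then $V_0$ is odd and belongs to $C^0_tH^{1+s_1}_x\cap C^1_tH^{s_1}_x$. It is therefore bounded and continuous, and vanishes at $x=0$. In particular it lies in $C^0_xH^{s_1}_t$ when $s_1\le0$. When $s_1>0$, this follows from $V_0\in H^1(Q_T)$ and the trace theorem. Thus $m=m^0+V_0$ has the stated properties.

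For uniqueness, let $z\in\cY^{s_1}_T$ be a solution with zero data. Testing in time as in the proof of Lemma \ref{reflect} shows that $z^\odd\in C^0_tH^{s_1}(\R)$ solves the Klein-Gordon equation on the whole line. Its initial value is zero. Its initial velocity is an odd element of $H^{s_1-1}(\R)$ supported at the origin. Since $s_1-1>-\frac32$, this element is a multiple of $\delta_0$, which is even. So it vanishes, and $z=0$.

\end{document}
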